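\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\let\mathcal\mathscr
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cY{{\mathcal Y}}
\def\cE{{\mathcal E}}
\def\tY{{\widetilde Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[On the theorem of Pacienza and Rousseau]{On the logarithmic non-vanishing theorem of Pacienza and Rousseau}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small{\bf Abstract.} Pacienza and Rousseau proved that if $X\subset\bP^n$ is a very general hypersurface of degree $d$, then the log-canonical bundle of a $k$-dimensional log-subvariety of $(\bP^n,X)$ has a nonzero section after a twist by $\cO(2n+1-k-d)$. We give a short proof, which uses no positivity result for vector bundles. Adding $n-k$ monomials to the equation of $X$, each with a new variable, we obtain a hypersurface of $\bP^{2n-k}$ relative to which the subvariety moves and fills an open set. The section is then the pull-back of the logarithmic volume form. The same construction excludes maximal rank families of entire curves for $d\geq 2n+1$.}
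\end{quote}

%
\section{Introduction}
%

A complex manifold which is hyperbolic in the sense of S.~Kobayashi receives no nonconstant holomorphic map from $\bC$. For a quasi-projective manifold, one expects this property to be reflected in the positivity of the log-canonical bundles of all its subvarieties. The basic test case goes back to \cite{Ko}:

\begin{conjecture}\label{conj}
If $X\subset\bP^n$ is a general hypersurface of degree $d\geq 2n+1$, then $\bP^n\setminus X$ is hyperbolic.
\end{conjecture}

The degree cannot be lowered, by a result of M.~Za\u\i denberg \cite{Z}. Hyperbolicity for almost every $X$, when $n$ is large, is the subject of the recent preprint \cite{GHX}.

The algebraic counterpart of Conjecture \ref{conj} was settled by G.~Pacienza and E.~Rousseau \cite[Theorem 2]{PR}. The purpose of this paper is to give a simpler proof of their theorem. We work over $\bC$, and subvarieties are irreducible.

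\begin{theorem}[Pacienza--Rousseau]\label{main}
Let $X\subset\bP^n$ be a very general hypersurface of any degree $d\geq1$, and let $Y\subset \bP^n$ be a subvariety of dimension $k$ not contained in $X$. Let $\nu:\tY\to Y$ be a log-resolution of $(Y,Y\cap X)$, and let $E$ be the reduced divisor $\nu^{-1}(X)$. Then
$$
H^0\bigl(\tY,\ K_{\tY}(E)\otimes\nu^*\cO_{\bP^n}(2n+1-k-d)\bigr)\neq0 .
$$
\end{theorem}

As in \cite{PR}, two consequences follow at once.

\begin{corollary}\label{cor1}
In Theorem \ref{main}, if $k\geq1$ and $d\geq 2n+2-k$, then $K_{\tY}(E)$ is big.
\end{corollary}

\begin{corollary}\label{cor2}
Let $X$ be as in Theorem \ref{main}, and let $C\not\subset X$ be a curve whose normalization has genus $g$ and has $i(C,X)$ points over $X$. Then
$$
2g-2+i(C,X)\geq(d-2n)\deg C .
$$
\end{corollary}

Corollary \ref{cor2} was first obtained by Xi Chen \cite{Ch}, by degeneration. The proof of Theorem \ref{main} in \cite{PR} adapts the variational method of Clemens, Ein, Voisin and Siu (\cite{Cl}, \cite{Ein}, \cite{V}, \cite{Siu}). Its main step is the global generation of the twisted logarithmic tangent bundle of the universal pair, which is checked by writing down vector fields on a cyclic cover. One then takes exterior powers and dualizes. Chen, Riedl and Yeong \cite[\S3]{CRY} have recast the method for curves, in order to reach degree $2n$. They use $GL_{n+1}$-invariant families, logarithmic normal sheaves and Lazarsfeld's kernel bundles.

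None of these tools is needed below. If the deformations of $Y$ relative to $X$ filled an open subset of $\bP^n$, the pull-back of the logarithmic volume form would give a section with twist $n+1-d$. We show in the third section (Proposition \ref{cover}) that they do fill an open set once $X=\{F=0\}$ is replaced by
$$
X'=\{F+y_1P_1+\dots+y_{n-k}P_{n-k}=0\}\subset\bP^{2n-k},
$$
for suitable monomials $P_i$. To find the $P_i$, one extracts a basis from a spanning set of a vector space of dimension at most $n-k$. The twist in Theorem \ref{main} is thus explained by the formula $K_{\bP^{2n-k}}(X')=\cO(d-2n+k-1)$. The only other ingredients are two standard facts, also used in \cite{PR}, which we prove in the second section: logarithmic forms pull back to logarithmic forms, and $Y$ deforms along with a very general $X$.

Global generation has a second application in \cite[Theorem 6]{PR}. In the last section, which is not needed for Theorem \ref{main}, we show that Proposition \ref{cover} reduces it to a classical result of Carlson and Griffiths. Let $\bP^{N_d}$ be the space of hypersurfaces of degree $d$ in $\bP^n$, and let $X_b$ be the hypersurface with parameter $b$.

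\begin{theorem}[Pacienza--Rousseau]\label{entire}
Let $d\geq2n+1$, let $U\to\bP^{N_d}$ be \'etale, and let $f:\bC\times U\to\bP^n$ be a holomorphic map with $f(z,b)\notin X_b$ for all $(z,b)$. Then the map $(z,b)\mapsto(f(z,b),b)$ is nowhere of maximal rank.
\end{theorem}

Several ideas in our argument come from earlier work. Viewing $X$ as a linear section of a larger hypersurface, relative to which $Y$ moves, goes back to Clemens and Ein (\cite{Cl}, \cite{Ein}). The closest precedent is the Grassmannian technique of Riedl and Yang \cite{RY}, which also applies to complements. It bounds the codimension of a locus of special pointed hypersurfaces by an induction on linear sections of a hypersurface of very large dimension. Equations of the shape $F+\sum y_iP_i$ are used by Coskun and Riedl \cite[\S4]{CR}, with enough variables for the linear sections to dominate the space of all pointed hypersurfaces. Generating a normal space by a few products of forms is a familiar step in the variational method (see \cite[Lemma 1.1]{CLR} and \cite[\S3]{CRY}), and the bound for covering families is classical (see \cite[\S2.3]{CRY} for curves). Our contribution is the direct construction of Proposition \ref{cover}, which uses exactly $n-k$ new variables, requires no induction and no invariant family, and yields Theorem \ref{main} in every dimension from a single Jacobian.

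%
\section{Preliminaries}
%

\subsection{Logarithmic volume forms}

\begin{lemma}\label{pull}
Let $\Phi:M\to P$ be a holomorphic map between complex manifolds of the same dimension. Let $H\subset P$ be a smooth hypersurface, and $D$ an effective divisor on $M$ whose support contains $\Phi^{-1}(H)$. Then the pull-back of forms defines a homomorphism
$$
\Phi^*\bigl(K_P(H)\bigr)\longrightarrow K_M(D).
$$
It is nonzero at every point outside $D$ where $\Phi$ is a local biholomorphism.
\end{lemma}

\begin{proof}
Only the order of the poles needs to be checked. Near a point of $H=\{z_1=0\}$, the bundle $K_P(H)$ is generated by $\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_r$. Factor the germ $h=z_1\circ\Phi$ as $\prod h_i^{a_i}$, with the $h_i$ irreducible and pairwise coprime. A local equation $e$ of $D$ vanishes wherever $h$ does, so it is divisible by each $h_i$. Hence $e\,dh/h=\sum a_i\,(e/h_i)\,dh_i$ is holomorphic.
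\end{proof}

\subsection{Very general hypersurfaces}

\begin{definition}
A hypersurface $X=\{F=0\}$ of degree $d$ is {\it generic} if $[F]$ lies on no proper Zariski closed subset of $\bP^{N_d}$ defined over $\bQ$.
\end{definition}

There are countably many such subsets, so it suffices to prove Theorem \ref{main} for generic $X$. A generic hypersurface is smooth.

\begin{lemma}\label{spread}
Let $X=\{F=0\}$ be generic, and let $\tY,\nu,E$ be as in Theorem \ref{main}. There exist a neighborhood $B$ of $[F]$ in $\bP^{N_d}$ for the classical topology, a holomorphic submersion $\pi:\cY\to B$, a holomorphic map $f:\cY\to\bP^n$ and an effective divisor $\cE$ on $\cY$, such that
\begin{enumerate}
\item[(i)] the fiber of $(\cY,f,\cE)$ over $[F]$ is $(\tY,\nu,E)$;
\item[(ii)] $f(q)\notin X_{\pi(q)}$ for every $q\in\cY\setminus\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
The data $[F],\tY,\nu,E$ are defined over a finitely generated subfield $K\subset\bC$, which is the function field of a smooth $\bQ$-variety $T$. After shrinking $T$, they extend to a morphism $T\to\bP^{N_d}$, a smooth family over $T$, a morphism from this family to $\bP^n$, and an effective Cartier divisor on it. Shrinking again, we may assume that (ii) holds over $T$, since it holds over the generic point. The inclusion $K\subset\bC$ defines a point $t_0\in T(\bC)$ over which we recover the original data.

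As $X$ is generic, $T\to\bP^{N_d}$ is dominant. It is therefore smooth at the generic point of $T$, and so at $t_0$. Now restrict the family to a local holomorphic section of $T(\bC)\to\bP^{N_d}$ through $t_0$.
\end{proof}

%
\section{Subvarieties of the log variety $(\bP^n,X)$}
%

In this section we construct the hypersurface $X'$ and deduce Theorem \ref{main}. We use the following notation.

$S$ is the space of forms of degree $d$ on $\bP^n$, so that the tangent space of $\bP^{N_d}$ at $[F]$ is $S/\bC F$.

$c=n-k$, and $\bP^n\subset\bP^{n+c}$ is the subspace where $c$ new coordinates $y_1,\dots,y_c$ vanish.

\subsection{The covering result}

Each $n$-plane of $\bP^{n+c}$ close to $\bP^n$ cuts $X'$ in a hypersurface close to $X$, and so carries a deformation of $Y$. When the plane is translated, this deformation follows it, but also drifts inside it. We choose $X'$ so that, at one point of $Y$, the drift can be cancelled by tilting the plane.

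\begin{proposition}\label{cover}
Let $B$ be a neighborhood of a point $[F]\in\bP^{N_d}$, let $\pi:\cY\to B$ be a holomorphic submersion with $k$-dimensional fibers, and let $f:\cY\to\bP^n$ be holomorphic. Let $p$ be a point of $Y_0=\pi^{-1}([F])$ such that $F(f(p))\neq0$ and $f|_{Y_0}$ is an immersion at $p$.

Then there exist a hypersurface $X'=\{F'=0\}\subset\bP^{n+c}$ of degree $d$ with $F'|_{\bP^n}=F$, a polydisc $W\subset\bC^{2c}$ centered at $0$, and holomorphic maps
$$
\beta:W\to B,\qquad \Phi:\cY'=\cY\times_BW\to\bP^{n+c},
$$
such that
\begin{enumerate}
\item[(a)] $\beta(0)=[F]$, and $\Phi(q,0)=f(q)$ for $q\in Y_0$;
\item[(b)] $\Phi(q,w)\in X'$ if and only if $f(q)\in X_{\pi(q)}$;
\item[(c)] $\Phi$ is a local biholomorphism at $(p,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose affine coordinates $x_1,\dots,x_n$ centered at $f(p)$ in which $df(T_pY_0)=\{x_1=\dots=x_c=0\}$. We write forms of degree $d$ as polynomials of degree at most $d$, and identify $\bC^c$ with $\bC^c\times\{0\}\subset\bC^n$. The first $c$ components of $df_p$ vanish on $T_pY_0=\ker d\pi_p$. Hence there is a linear map $v:S/\bC F\to\bC^c$ (the drift) such that
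\begin{equation}\label{drift}
\bigl(df_1(\xi),\dots,df_c(\xi)\bigr)=v\bigl(d\pi(\xi)\bigr)\qquad\text{for all }\xi\in T_p\cY .
\end{equation}
Since $F(0)\neq0$, the nonconstant monomials span $S/\bC F$. Since $v$ has rank at most $c$, we can choose $c$ of them, say $m_1,\dots,m_c$, whose images span the image of $v$. Write $m_i=\ell_iP_i$, where $\ell_i$ is one of the variables $x_j$ and $\deg P_i\leq d-1$, and put
$$
F'(x,y)=F(x)+y_1P_1(x)+\dots+y_cP_c(x).
$$

For $u,s,t\in\bC^c$, consider the linear embedding $\bP^n\to\bP^{n+c}$ given in affine coordinates by
$$
\lambda_{u,s,t}(x)=\bigl(x+u,\ s_1+t_1\ell_1(x),\ \dots,\ s_c+t_c\ell_c(x)\bigr).
$$
Up to terms of order at least two in $(u,s,t)$, we have
\begin{equation}\label{first}
F'\circ\lambda_{u,s,t}-F=\sum_{i=1}^c\Bigl(u_i\frac{\partial F}{\partial x_i}+s_iP_i\Bigr)+\sum_{i=1}^ct_im_i .
\end{equation}
As the $v(m_i)$ span the image of $v$, we can choose $t$ as a linear function of $w=(u,s)\in\bC^{2c}$ so that $v$ kills the right-hand side of (\ref{first}). Set $\lambda_w=\lambda_{u,s,t(w)}$ and, for $w$ in a small polydisc $W$,
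$$
\beta(w)=[F'\circ\lambda_w],\qquad \Phi(q,w)=\lambda_w(f(q)).
$$
By construction $v\circ d\beta_0=0$. Property (a) holds because $\lambda_0$ is the inclusion, and (b) holds because $\lambda_w^{-1}(X')=X_{\beta(w)}$ and $\beta(w)=\pi(q)$ on $\cY'$.

It remains to check (c). The manifold $\cY'$ has dimension $k+2c=n+c$, so it is enough to show that $d\Phi$ is injective at $(p,0)$. A tangent vector there is a pair $(\xi,w)$, with $\xi\in T_p\cY$, $w=(u,s)$ and $d\pi(\xi)=d\beta_0(w)$. Since the $\ell_i$ vanish at $f(p)=0$,
$$
d\Phi(\xi,w)=\bigl(df(\xi)+u,\ s\bigr).
$$
By (\ref{drift}), the first $c$ components of $df(\xi)$ are $v(d\beta_0(w))=0$. Thus $d\Phi(\xi,w)=0$ forces $u=s=0$. Then $\xi\in T_pY_0$ and $df(\xi)=0$, so $\xi=0$.
\end{proof}

\subsection{The non-vanishing and its consequences}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be generic, and pick a point $p\in\tY\setminus E$ at which $\nu$ is an immersion. Apply Proposition \ref{cover} to the family of Lemma \ref{spread}. We identify $\tY$ with the fiber of $\cY'\to W$ over $0$, on which $\Phi=\nu$.

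Since $X$ is smooth and $F'|_{\bP^n}=F$, the singular locus of $X'$ does not meet $\bP^n$. So a small neighborhood $M$ of $\tY$ in $\cY'$ is mapped into $\bP^{n+c}\setminus\operatorname{Sing}X'$. The divisor $\cE$ pulls back to a divisor $\cE'$ on $M$ with $\cE'|_{\tY}=E$, and its support contains $M\cap\Phi^{-1}(X')$ by (ii) and (b). By (c), Lemma \ref{pull} gives a homomorphism
$$
\Phi^*\cO(d-n-c-1)=\Phi^*\bigl(K_{\bP^{n+c}}(X')\bigr)\longrightarrow K_M(\cE')
$$
which is nonzero at $p$. As $\tY$ is a fiber of a submersion, $K_M|_{\tY}\simeq K_{\tY}$. Restricting to $\tY$, we obtain a section of
$$
K_{\tY}(E)\otimes\nu^*\cO_{\bP^n}(n+c+1-d)
$$
which does not vanish at $p$. Finally, $n+c+1-d=2n+1-k-d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{main}, $K_{\tY}(E)$ is the tensor product of an effective line bundle with $\nu^*\cO_{\bP^n}(d-2n-1+k)$. The latter is big, because $d-2n-1+k\geq1$ and $\nu$ is birational onto $Y$.
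\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For $Y=C$, the line bundle in Theorem \ref{main} has degree $2g-2+i(C,X)-(d-2n)\deg C$. It has a nonzero section, so this number is nonnegative.
\end{proof}

We close the section with the first interesting case of the construction.

\begin{example}
Let $X$ be a generic plane quartic and $Y$ a bitangent line, with a coordinate $z$ for which $E=\{0,\infty\}$. Then $X'$ is a quartic surface, and $\Phi$ describes a two-parameter family of lines bitangent to $X'$, filling an open subset of $\bP^3$. The $3$-form with a simple pole along $X'$ induces on $Y$ a nonzero multiple of $dz/z$. Here $K_Y(E)$ is trivial, so the twist in Theorem \ref{main} cannot be lowered.
\end{example}

%
\section{Maximal rank families of entire curves}
%

Proposition \ref{cover} does not require the fibers of $\pi$ to be compact, so it applies to entire curves as well. We combine it with the following classical statement, which is the construction of Carlson and Griffiths \cite[\S2]{CG} together with the Schwarz lemma for volume forms \cite[Chapter II]{Ko}. We denote by $\Delta$ the unit disc.

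\begin{theorem}\label{CG}
Let $X'\subset\bP^r$ be a smooth hypersurface of degree at least $r+2$. There is a smooth, everywhere positive volume form $\Psi$ on $\bP^r\setminus X'$ such that, for every holomorphic map $g:\Delta^r\to\bP^r\setminus X'$, the form $g^*\Psi$ is at most the Poincar\'e volume form of $\Delta^r$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{entire}]
Suppose that the rank is maximal at $p=(z_0,b_0)$, that is, $\partial f/\partial z\neq0$ at $p$. This is an open condition, so we may assume that $X=X_{b_0}$ is smooth, and we may replace $U$ by an open subset $B$ of $\bP^{N_d}$. Proposition \ref{cover}, with $\cY=\bC\times B$ and $k=1$, gives a holomorphic map
$$
\Phi:\bC\times W\longrightarrow\bP^{2n-1}\setminus X'
$$
whose Jacobian is nonzero at $(z_0,0)$.

We can arrange that $X'$ is smooth. Indeed, adding to $F'$ a form of degree $d$ in the ideal $(y_1,\dots,y_c)^2$ changes neither $F'|_{\bP^n}$ nor (\ref{first}), so the proof of Proposition \ref{cover} applies to the new equation. For a general such form, $X'$ is smooth outside $\bP^n$ by Bertini's theorem, and it is smooth along $\bP^n$ because $X$ is.

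Since $d\geq(2n-1)+2$, Theorem \ref{CG} applies to the maps
$$
g_R(z,w)=\Phi(z_0+Rz,\varepsilon w),\qquad (z,w)\in\Delta\times\Delta^{2n-2},
$$
where $\varepsilon>0$ is small and fixed and $R>0$ is arbitrary. It bounds $g_R^*\Psi$ at the origin independently of $R$. But $g_R^*\Psi=R^2g_1^*\Psi$ at the origin, and $g_1^*\Psi$ is positive there. Letting $R\to\infty$ gives a contradiction.
\end{proof}

\end{document}
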